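\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmmain}{Theorem \ref{main}}
\newtheorem*{thmetale}{Theorem \ref{etale}}
\newtheorem*{thmfpqc}{Theorem \ref{fpqc}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\one}{\mathbf{1}}
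\newcommand{\rD}{\mathrm{D}}
\newcommand{\EM}{\mathrm{H}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\ol}{\overline}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}

\begin{document}
\title{Flat descent for real topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19D55; Secondary 13B40, 14F20, 55P91}
\keywords{real topological Hochschild homology, flat descent, pure homomorphisms}

\begin{abstract}
We show that real topological Hochschild homology $\THR$ satisfies universal descent along an equivariant fppf cover if and only if the cover is pure over the twisted group ring. This holds in the category of finitely generated rings with involution, and for quasi-finite covers of arbitrary rings, but not without a finiteness assumption. As an application, $\THR$ satisfies isovariant fppf descent. Isovariant fpqc descent fails in general, and we determine the base rings over which it holds.
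\end{abstract}
\maketitle

\section{Introduction}

Topological Hochschild homology is an fpqc sheaf on commutative rings. This theorem of Bhatt, Morrow, and Scholze \cite[Corollary 3.4]{BMS} underlies the construction of their motivic filtrations. For a commutative ring with involution, $\THH$ is the underlying spectrum of a genuine $\Z/2$-spectrum $\THR$, see \cite{DMPR}. Descent for $\THR$ is more delicate, because its fixed points see how a cover meets the fixed locus in characteristic $2$.

\medskip

Hornbostel and Park \cite[Theorems 3.2.3, 3.4.3]{HP} proved base change and descent for isovariant \'etale covers, that is, for \'etale covers pulled back from the quotient. For the trivial involution, Park \cite[Theorem 1.3]{Park} states quasisyntomic descent for the $p$-completion of $\THR$ on quasisyntomic rings; we return to this below. Real Hochschild--Kostant--Rosenberg filtrations were constructed in \cite{HPperf} and \cite{Yang}, but their completeness is known only in special cases, so the argument of \cite{BMS} does not carry over. We are not aware of an earlier descent theorem for ramified covers of rings with nontrivial involution.

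\medskip

Put $G=\Z/2$. We call a flat homomorphism $A\to B$ of rings with involution \emph{pure} if the map of coinvariants $M_G\to (M\otimes_AB)_G$ is injective for every equivariant $A$-module $M$. This holds, for instance, if $A\to B$ has an equivariant $A$-linear retraction. We say that $A$ is \emph{of $F$-finite type} if it is a finitely generated algebra over a noetherian subring $R_0\subset A^G$ such that the Frobenius of $R_0/2$ is finite. Examples are the rings of finite type over $\Z$, over $\Z_2$, or over a perfect field. Descent along a homomorphism means descent for its \v Cech nerve. Our main result is the following.

\begin{thmmain}
Let $f\colon A\to B$ be a faithfully flat homomorphism of finite presentation between commutative rings with involution.
\begin{enumerate}
\item If $\THR$ satisfies descent along the base change of $f$ to every finitely presented $A$-algebra with involution, then $f$ is pure.
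\item Suppose that $f$ is pure, and that $f$ is quasi-finite or $A$ is of $F$-finite type. Then $\THR$ satisfies descent along $f$.
\end{enumerate}
\end{thmmain}

Thus, on rings of $F$-finite type, the pure covers define the finest topology generated by equivariant fppf covers for which $\THR$ is a sheaf. Over arbitrary rings the same holds among quasi-finite covers, and it follows that $\THR$ satisfies isovariant fppf descent (Corollary \ref{fppf}). One finiteness assumption is needed in (2): Proposition \ref{counter} gives a split syntomic cover of a non-noetherian ring along which descent fails.

For example, let $A$ have the trivial involution and let $B=A[x]/(x^2-bx+c)$ with $\ol x=b-x$. Then $A\to B$ is pure exactly when $b\in 2A$. So $\THR$ satisfies descent along $\Z\to\Z[i]$ with complex conjugation, a cover that no isovariant cover refines. The case $A=\F_2[t]/(t^2)$, $b=t$ shows that purity is stronger than surjectivity on fixed points. For \'etale covers the condition is topological, and we obtain hyperdescent as in \cite{HP}.

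\begin{thmetale}
For every \'etale homomorphism $A\to B$ of rings with involution, $\THR(A)\wedge_{\EM A}\EM B\simeq\THR(B)$. Such a homomorphism is pure if and only if it is surjective on spectra and on fixed loci in characteristic $2$, and $\THR$ satisfies hyperdescent for the pure \'etale covers.
\end{thmetale}

One might expect the theorem of \cite{BMS} to extend to $\THR$ at least for isovariant covers. It does not. For a ring $R$, let $\varphi$ be the Frobenius of $R/2$ and put
\[
J_R:=\ker\bigl(R/2\otimes_{\varphi,R/2,\varphi}R/2\to R/2\bigr).
\]
This ideal occurs in $\pi_0^G\THR(R)$, see \cite[Corollary 5.2]{DMPR} and the addendum to \cite{HP}. It is nilpotent if $\varphi$ is finite.

\begin{thmfpqc}
Let $R$ be a ring with trivial involution. Then $\THR$ satisfies descent along $A\to A\otimes_RS$ for all faithfully flat $R$-algebras $S$ with trivial involution and all $R$-algebras $A$ with involution if and only if $J_R$ is nilpotent.
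\end{thmfpqc}

Concretely, descent fails for the perfection of the field $\F_2(x_1,x_2,\dots)$, see Example \ref{field}. This is a quasisyntomic cover, so for $p=2$ the statement of \cite[Theorem 1.3]{Park} requires a finiteness hypothesis. Hyperdescent for the fppf topology fails as well (Example \ref{hyper}). We leave open Theorem \ref{main}(2) for general covers of noetherian rings that are not of $F$-finite type, and flat hyperdescent over rings of $F$-finite type; compare \cite[Remark 3.2]{BMS}.

\medskip

The main difficulty is that $\EM(B\otimes_AB)$ differs from $\EM B\wedge_{\EM A}\EM B$ for a ramified cover, so the \v Cech nerve is not sent to a \v Cech nerve of equivariant ring spectra. We realize the graded pieces of the geometric fixed points as a \v Cech nerve in a different tensor category, built from equivariant modules modulo transfers. Several tools are borrowed. The reductions by Postnikov towers and flat base change follow \cite[\S3]{BMS}. Descendable algebras are due to Mathew \cite{Mat}. Testing tensor nilpotence on residue fields goes back to Hopkins, Neeman \cite{Nee}, and Thomason \cite{Tho}, and testing purity on an injective hull to Hochster and Roberts \cite{HR}. The continuity argument is in the manner of Dundas and Morrow \cite{DM}. The role of purity in descent for modules was found by Olivier \cite{Oli}.

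\medskip

Section \ref{sec2} shows that purity is necessary and reduces the converse to geometric fixed points. Section \ref{sec3} proves Theorems \ref{etale} and \ref{main}, and section \ref{sec4} treats isovariant flat covers. The formal facts on descent that we use are collected in Appendix \ref{app}.

\section{Rings with involution and pure homomorphisms}\label{sec2}

Rings are commutative, and involutions are written $a\mapsto\ol a$. An \emph{equivariant $A$-module} is an $A$-module with a semilinear involution. Homomorphisms between objects with involution are equivariant unless stated otherwise. We write $B^n=B^{\otimes_A(n+1)}$ for $n\geq-1$. A functor satisfies \emph{descent} along $A\to B$ if it takes the augmented cosimplicial ring $B^\bullet$ to a limit diagram, and \emph{universal descent} if this holds after every base change.

As in \cite[\S2]{HP}, $\EM M$ is the Eilenberg--MacLane spectrum of the fixed point Mackey functor of $M$, and
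\[
\THR(A)=\EM A\wedge_{N^G\EM A}\EM A.
\]
The functor $\THR$ on normed $G$-spectra preserves pushouts \cite[Proposition 2.1.5]{HP}, and $\EM A$ is a natural retract of $\THR(A)$. We write $\Phi$ for the geometric fixed points.

\subsection{Tate cohomology and geometric fixed points}

Let $\hH^i(M)$ denote the Tate cohomology of $G$ with coefficients in $M$, which depends only on $i\bmod 2$. For a ring $A$ with involution, $\hH^0(A)=A^G/\{a+\ol a\}$ is an $\F_2$-algebra, and
\[
\nu\colon A\to\hH^0(A),\qquad a\mapsto a\ol a
\]
is a ring homomorphism. \emph{We always regard the $\hH^0(A)$-modules $\hH^i(M)$ as $A$-modules through $\nu$.} Note that $a^2=\nu(a)$ for $a\in A^G$. The map $\nu$ and the inclusion of $A^G$ induce maps in both directions between $\hH^0(A)$ and $A/(2,\,a-\ol a)$, and both composites are the Frobenius. Hence $\Spec\hH^0(A)$ is homeomorphic to the fixed locus of $\Spec A$ in characteristic $2$.

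\begin{df}
For an equivariant module $M$, put $T(M):=\Phi\EM M$. For $i,j\in\Z/2$, put
\[
\Theta^{ij}(A):=\hH^i(A)\otimes_A^{\mathbb L}\hH^j(A)\in\rD(A).
\]
\end{df}

\begin{lem}\label{phi}
The spectrum $T(M)$ is connective, with $\pi_nT(M)=\hH^{-n}(M)$ for $n\geq0$. There is a natural equivalence $\Phi\THR(A)\simeq T(A)\wedge_{\EM A}T(A)$, where $\EM A\to T(A)$ induces $\nu$ on $\pi_0$. Consequently $\Phi\THR$ satisfies descent along $A\to B$ if all $\Theta^{ij}$ do.
\end{lem}
\begin{proof}
The homotopy groups are read off from the cofiber sequence $(\EM M)_{hG}\to\EM(M^G)\to T(M)$. The formula, due to \cite{DMPR}, holds because $\Phi$ is symmetric monoidal, preserves colimits, and satisfies $\Phi N^G\simeq\mathrm{id}$. The map on $\pi_0$ is induced by the norm $A\to A^G$, which is $a\mapsto a\ol a$. Finally, $\Phi\THR(A)$ is naturally the limit of the spectra $\tau_{\leq m}T(A)\wedge_{\EM A}\tau_{\leq m}T(A)$, each of which is a finite extension of shifts of the $\Theta^{ij}(A)$.
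\end{proof}

\subsection{Pure homomorphisms}

Purity, as defined in the introduction, is stable under base change and composition. We call $A\to B$ \emph{split} if it has an equivariant $A$-linear retraction.

\begin{lem}\label{pure}
Let $A\to B$ be a flat homomorphism of rings with involution.
\begin{enumerate}
\item It is pure if and only if it is faithfully flat and $\hH^1(M)\to\hH^1(M\otimes_AB)$ is injective for every equivariant $A$-module $M$.
\item Suppose it is pure and factors as $A\to P\to B$, where $P$ is a finitely presented equivariant module. Then $A\to P$ has an equivariant retraction.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Purity for induced modules gives faithful flatness. Given faithful flatness, an element in the kernel of $M_G\to(M\otimes_AB)_G$ has trace zero in $M$, so it lies in the subgroup $\hH^{-1}(M)\subset M_G$.

(2) Equivariant modules are the modules over the twisted group ring $\Lambda=A\rtimes G$, and $(M\otimes_AB)_G=M\otimes_\Lambda B$. So $A\to B$ is a pure monomorphism of $\Lambda$-modules. Since $P/A$ is finitely presented, $P/A\to B/A$ lifts to $B$ by \cite[Theorem 4.89]{Lam}. Subtracting this lift from $P\to B$ gives the retraction.
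\end{proof}

\begin{prop}\label{necessary}
Let $A\to B$ be faithfully flat. Suppose that $\THR$ satisfies descent along its base change to the trivial square-zero extension $A\oplus M$, for every finitely presented equivariant module $M$. Then $A\to B$ is pure.
\end{prop}
\begin{proof}
Since $\EM$ is a retract of $\THR$, the augmented complex $(M\otimes_AB^\bullet)^G$ is exact. By faithful flatness, the kernel of $M\otimes_AB^1\to M\otimes_AB^2$ is $M\otimes_AB/A$. Hence $(M\otimes_AB)^G\to(M\otimes_AB/A)^G$ is surjective, which means that $\hH^1(M)\to\hH^1(M\otimes_AB)$ is injective. Pass to filtered colimits in $M$ and apply Lemma \ref{pure}(1).
\end{proof}

\begin{prop}\label{borel}
Let $A\to B$ be pure. Then $\THR$ satisfies descent along $A\to B$ if and only if $\Phi\THR$ does.
\end{prop}
\begin{proof}
Let $\Psi\colon\Sp^{BG}\to\Sp$ be the forgetful functor or the homotopy orbits. In view of the cofiber sequence $\THH_{hG}\to\THR^G\to\Phi\THR$, it suffices to show that $\Psi\THH(B^\bullet)$ is a limit diagram.

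We work in $\Sp^{BG}$. By flatness, $\THH(B^\bullet)$ is the \v Cech nerve of $\THH(A)\to\THH(B)$. Filter it by the Postnikov tower of $\THH(A)$. As $\Psi$ preserves connectivity, we are reduced by (L2) to $\Psi X^\bullet$, where
\[
X^n=M\wedge_{\EM A}W^{\wedge_{\EM A}(n+1)},\qquad W=\THH(B)\wedge_{\THH(A)}\EM A,
\]
and $M$ is an equivariant $A$-module. There is an algebra map $W\to\EM B$, so the augmented cosimplicial object $X^\bullet\wedge_{\EM A}\EM B$ is split.

By Lemma \ref{pure}(2), $A\to B$ is a filtered colimit of split monomorphisms $A\to P$ of equivariant modules. Since $\Psi$ preserves colimits, the cohomology of the augmented complex $\pi_q\Psi X^\bullet$ injects into that of $\pi_q\Psi(X^\bullet\wedge_{\EM A}\EM B)$, which is zero. We conclude by (L1).
\end{proof}

\section{Descent along pure covers}\label{sec3}

\subsection{Equivariant \'etale base change and descent}

\begin{lem}\label{tate}
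Let $A\to B$ be an \'etale homomorphism of rings with involution. Then $\hH^0(B)$ is the direct factor of $\hH^0(A)\otimes_AB$ cut out by an idempotent $e$, so it is \'etale over $\hH^0(A)$. For every equivariant $A$-module $M$,
\[
\hH^*(M)\otimes_{\hH^0(A)}\hH^0(B)\cong\hH^*(M\otimes_AB).
\]
\end{lem}
\begin{proof}
For an $A$-module $P$, let $\ol P$ be its twist by the involution, and let $NP=P\otimes_A\ol P$ with the involution that exchanges the factors. The map
\[
\hH^*(M)\otimes_AP\to\hH^*(M\otimes_ANP),\qquad m\otimes p\mapsto m\otimes p\otimes\ol p
\]
is well defined, because cross terms are transfers. It is bijective for finite free $P$, since $N(P\oplus P')$ is the sum of $NP$, $NP'$ and an induced module. By Lazard's theorem it is bijective for flat $P$. The multiplication $NB\to B$ is a surjection of \'etale $A$-algebras, so it is the projection defined by a unique idempotent, which is therefore invariant. Let $e$ be its class in $\hH^0(NB)=\hH^0(A)\otimes_AB$. Then $\hH^*(M\otimes_AB)=e(\hH^*(M)\otimes_AB)$, which gives both claims.
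\end{proof}

\begin{thm}\label{etale}
For every \'etale homomorphism $A\to B$ of rings with involution, $\THR(A)\wedge_{\EM A}\EM B\simeq\THR(B)$. Such a homomorphism is pure if and only if it is surjective on spectra and on fixed loci in characteristic $2$, and $\THR$ satisfies hyperdescent for the pure \'etale covers.
\end{thm}
\begin{proof}
On underlying spectra, the base change map is an equivalence by \cite[Proposition 3.2.1]{GH}. On geometric fixed points it is
\[
(T(A)\wedge_{\EM A}\EM B)\wedge_{\EM B}T(B)\to T(B)\wedge_{\EM B}T(B).
\]
By Lemma \ref{tate}, this is the projection defined by the idempotent $e\otimes1$ of $\hH^0(A)\otimes_A\hH^0(B)$. The multiplication map from this ring to $\hH^0(B)$ sends $e\otimes1$ to $1$, and its kernel is generated by the square-zero elements $a\otimes1-1\otimes a$. Hence $e\otimes1=1$, which proves base change. In particular, $\THR$ preserves finite products, and
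\begin{equation}\label{qcoh}
\pi_*\Phi\THR(B)\cong\pi_*\Phi\THR(A)\otimes_{\hH^0(A)}\hH^0(B).
\end{equation}

If $A\to B$ and $\hH^0(A)\to\hH^0(B)$ are faithfully flat, then $A\to B$ is pure by Lemmas \ref{pure}(1) and \ref{tate}. For the converse, apply the same lemmas to the residue fields $M$ of the fixed locus in characteristic $2$, for which $\hH^1(M)=M$.

Now let $A\to B^\bullet$ be a hypercover whose matching maps are pure \'etale covers. By Lemma \ref{tate}, $\hH^0$ preserves finite colimits of \'etale $A$-algebras with involution, so $\hH^0(A)\to\hH^0(B^\bullet)$ is an \'etale hypercover. Quasi-coherent modules are acyclic for \'etale hypercovers of affine schemes. Thus $\Phi\THR(B^\bullet)$ is a limit diagram by \eqref{qcoh} and (L1). Likewise so is $(M\otimes_AB^\bullet)^{tG}$ for every equivariant module $M$. So are $M\otimes_AB^\bullet$ and its homotopy fixed points, and hence also $(M\otimes_AB^\bullet)_{hG}$. Since $\pi_q\THH(B^\bullet)=\pi_q\THH(A)\otimes_AB^\bullet$, the Postnikov tower shows that $\THH(B^\bullet)$ and $\THH(B^\bullet)_{hG}$ are limit diagrams.
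\end{proof}

\subsection{Equivariant modules modulo transfers}

Until the end of section \ref{sec3.4}, we fix $i,j\in\Z/2$ and write $\Theta=\Theta^{ij}$. Tensor products in stable $\infty$-categories are derived.

\begin{const}\label{category}
Let $\cV(A)$ be the category whose objects are the equivariant $A$-modules that are flat and countably generated over $A$, with morphism groups $\hH^0(\Hom_A(V,W))$. The transfers form a tensor ideal, so $\cV(A)$ is an additive symmetric monoidal category under $\otimes_A$. It is $A$-linear through $\nu$.

Let $\cC(A)$ be the $\infty$-category of functors $\cV(A)^{op}\to\Sp$ that preserve finite products, with the Day convolution. It is the presentable stable $\infty$-category freely generated by the additive category $\cV(A)$, and it is a commutative $\rD(A)$-algebra. We write $[V]$ for the object represented by $V$. The mapping spectrum from $[V]$ to $[W]$ is the discrete group $\hH^0(\Hom_A(V,W))$. Put
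\[
\cE(A):=\cC(A)\otimes_{\rD(A)}\cC(A),
\]
and write $\boxtimes$ for the external product. The unit $\one$ of $\cE(A)$ is compact, because the functor $\rD(A)\to\cC(A)$ is a symmetric monoidal functor between compactly generated categories with compact units that preserves compact objects. For an $A$-algebra $k$ without involution, a subscript $k$ denotes base change along $\rD(A)\to\rD(k)$.

The $A$-linear functors $\hH^i,\hH^j$ on $\cV(A)$ extend to colimit preserving $\rD(A)$-linear functors $\cC(A)\to\rD(A)$. Their tensor product is a $\rD(A)$-linear functor
\[
\Gamma\colon\cE(A)\to\rD(A),\qquad\Gamma([V]\boxtimes[W])=\hH^i(V)\otimes_A^{\mathbb L}\hH^j(W).
\]

Let $B$ be a flat $A$-algebra of finite type with involution. The algebra map $\nu\colon B\to\hH^0(B)=\mathrm{map}(\one,[B])$ makes $[B]$ a commutative algebra over $B\in\rD(A)$. We define
\[
Q:=[B]\boxtimes_B[B]=([B]\boxtimes[B])\otimes_{B\otimes_AB}B,\qquad I:=\fib(\one\to Q).
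\]
\end{const}

The categories and the algebra $Q$ are compatible with base change in $A$, and $\Gamma$ is compatible with inverting invariant elements of $A$. The bar construction gives $\Gamma(Q)\simeq\Theta(B)$ naturally in $B$. Moreover, $B\mapsto Q$ preserves finite coproducts of commutative algebras. Therefore $\Gamma(Q^{\otimes(\bullet+1)})\simeq\Theta(B^\bullet)$, and by (D1)
\begin{equation}\label{tower}
\Theta_m(A):=\fib\bigl(\Theta(A)\to\Tot_{m-1}\Theta(B^\bullet)\bigr)\simeq\Gamma(I^{\otimes m}).
\end{equation}

The next lemma is the source of all nilpotence below.

\begin{lem}\label{point}
Let $C$ be a quotient of $B$ by a finitely generated $G$-stable ideal, such that $A\to C$ is finite and split. Let $A\to k$ be a map to an algebraically closed field. Then there is a map of $A$-algebras $C\to k$ for which $Q\otimes_Bk$ is descendable in $\cE(A)_k$.
\end{lem}
\begin{proof}
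Let $g_1,\dots,g_r$ generate the ideal, and let $K=B\otimes^{\mathbb L}_{\Z[t_1,\dots,t_r]}\Z$, with $t_l\mapsto g_l$, be the Koszul algebra. A retraction of $A\to C$ gives a map $s\colon[B]\to\one$ that retracts the unit and satisfies $s\circ\nu(g_l)=0$. The object $[B]\otimes_BK$ is obtained from $[B]$ by attaching cells $[B][1]$ along the maps $\nu(g_l)$, and then cells $[B][n]$ with $n\geq2$. Since $\mathrm{map}([B],\one)$ is discrete, $s$ extends over $[B]\otimes_BK$.

The ring $K_k$ is connective and bounded, and $\pi_0K_k=C\otimes_Ak$ is a nonzero finite $k$-algebra. So $K_k=\prod_yK_y$, where $y$ runs over the $A$-algebra maps $C\to k$ and $\pi_0K_y$ is local artinian. Put $U_y=[B]\otimes_BK_y$. The composites $\one_k\to U_y\to\one_k$ of the unit and $s$ are elements of
\[
O=\pi_0\mathrm{End}_{\cC(A)_k}(\one_k)=\hH^0(A)\otimes_Ak
\]
with sum $1$. Either $O=0$, in which case there is nothing to prove, or $O$ is local, because the square of each of its elements lies in $k$. Hence one of these composites is invertible.

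For this $y$, the unit of $U_y\boxtimes_kU_y$ is a split monomorphism, so this algebra is descendable. By (D3), $K_y\otimes_kK_y\to k$ is descendable. By (D2), so is
\[
(U_y\boxtimes_kU_y)\otimes_{K_y\otimes_kK_y}k\simeq Q\otimes_Bk.\qedhere
\]
\end{proof}

\subsection{Quasi-finite covers}

\begin{prop}\label{finite}
If $A\to B$ is finite locally free and split, then $Q$ is descendable, and $\THR$ satisfies universal descent along $A\to B$.
\end{prop}
\begin{proof}
The algebra $B$, its involution and the retraction are defined over a finitely generated $G$-stable subring of $A$. By (D2), we may assume for the first claim that $A$ is noetherian.

Let $K$ be the Koszul algebra over $B\otimes_AB$ on finitely many generators of the kernel of the multiplication, and put $Q'=([B]\boxtimes[B])\otimes_{B\otimes_AB}K$. Then $Q=Q'\otimes_KB$, and $K\to B$ is descendable by (D3). So it suffices to show that $Q'$ is descendable.

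Since $[B]$ is dualizable, so are $Q'$ and $I'=\fib(\one\to Q')$. Let $u\colon\one\to I'^\vee$ be dual to $I'\to\one$, and let $L$ be the colimit of
\[
\one\xrightarrow{u}I'^\vee\xrightarrow{\mathrm{id}\otimes u}(I'^\vee)^{\otimes2}\to\cdots.
\]
For every map $A\to k$ to an algebraically closed field, Lemma \ref{point} with $C=B$ provides a descendable algebra under $Q'_k$. Hence $u_k$ is tensor nilpotent, and $L\otimes_Ak=0$. The residue fields of the noetherian ring $A$ generate $\rD(A)$ as a localizing subcategory \cite[Theorem 2.8]{Nee}, so $L=0$. As $\one$ is compact, $u^{\otimes m}=0$ for some $m$. Thus $Q'$ is descendable.

By (D1), $\Theta(B^\bullet)$ is a limit diagram. Lemma \ref{phi} and Proposition \ref{borel} give descent for $\THR$, and the hypotheses are stable under base change.
\end{proof}

\begin{prop}\label{quasifinite}
If $A\to B$ is pure, quasi-finite and of finite presentation, then $\THR$ satisfies universal descent along it.
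\end{prop}
\begin{proof}
Put $R=A^G$. Let $R^h$ be the henselization of $R$ at a prime $\fp$, and put $A^h=A\otimes_RR^h$ and $B^h=B\otimes_RR^h$. The ring $A^h$ is integral over $R^h=(A^h)^G$, and it is a product of at most two henselian local rings. By \cite[Tag 04GG]{Stacks}, $B^h=B_1\times B_2$ with $B_1$ finite over $A^h$ and $\fp B_2=B_2$. This decomposition is unique, hence $G$-stable, and $B_1$ is finite locally free.

We claim that $A^h\to B_1$ is split. Write $1=\sum r_lb_l$ in $B_2$ with $r_l\in\fp$. Let $P$ be the equivariant $A^h$-module generated by symbols $p_l$, subject to the relation that $p=\sum r_lp_l$ is invariant. Then $A^h\to B^h$ factors through $B_1\oplus P$ by $1\mapsto(1,p)$. Lemma \ref{pure}(2) gives an equivariant map $s\colon B_1\oplus P\to A^h$ with $s(1,0)+s(0,p)=1$. The second term lies in $\fp A^h$, hence in the Jacobson radical. So $s(1,0)$ is an invariant unit, which proves the claim.

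The factor $B_1$ and its retraction spread out to an \'etale neighborhood of $\fp$. By quasi-compactness, we obtain an \'etale cover $R\to R'$ and a split finite locally free algebra $B'$ over $A'=A\otimes_RR'$ such that $A\to B'$ factors through $B$. The \'etale cover $A\to A'$ is pure, because $(M\otimes_RR')_G=M_G\otimes_RR'$. We conclude by Theorem \ref{etale}, Proposition \ref{finite}, and (L3).
\end{proof}

\subsection{Covers of rings of \texorpdfstring{$F$}{F}-finite type}\label{sec3.4}

In this subsection $A$ is of $F$-finite type, $R=A^G$, and $A\to B$ is pure and of finite type. We will show that the towers $\{\pi_q\Theta_m(A)\}_m$ of \eqref{tower} are pro-zero.

Every finitely generated $A$-algebra $C$ with involution is of $F$-finite type. By Noether's theorem on invariants, $C^G$ is noetherian, $C$ is finite over $C^G$, and the Frobenius of $C^G/2$ is finite. Hence $\hH^i(C)$ is finitely generated over $C$ through $\nu$, and $\Theta(C)$ has finitely generated homotopy groups over $C$. For an object $X$ of $\rD(C)$, we write $X/f$ for the cofiber of $f$.

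\begin{lem}\label{continuity}
For $C$ as above and $f\in C^G$, the map $\Theta(C)/f\to\{\Theta(C/f^nC)/f\}_n$ is a pro-isomorphism on each homotopy group.
\end{lem}
\begin{proof}
Put $C_n=C/f^nC$. The $f$-power torsion of $C$ and of $\hH^*(C)$ is bounded. Hence the tower $\{C_n\}$ is pro-isomorphic to the tower of cofibers of $f^n$ on $C$. The long exact sequences in Tate cohomology then show that
\[
\{\hH^i(C)\otimes_C^{\mathbb L}C_n\}\to\{\hH^i(C_n)\}
\]
is a pro-isomorphism on homotopy groups; that $\nu(f)=f^2$ only changes the indexing. Relative tensor products of connective towers preserve such pro-isomorphisms, as one sees from the bar construction. So $\{\Theta(C_n)\}$ is pro-isomorphic to $\{\Theta(C)\otimes_C^{\mathbb L}C_n\}$, and hence to $\{\Theta(C)/f^n\}$. The fiber of the map from $\Theta(C)$ to the last tower is the tower of multiplications by $f$ on $\Theta(C)$, which becomes pro-zero modulo $f$.
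\end{proof}

Fix a minimal prime $\fp$ of $R$, and assume for the next two lemmas that $\hH^0(A)_\fp\neq0$. Then there is a unique prime $\fP$ of $A$ over $\fp$, the ring $A_\fp$ is local artinian, and $G$ acts trivially on its residue field $\kappa$. Let $E$ be the injective hull of the residue field of $R_\fp$, and put $\omega=\Hom_{R_\fp}(A_\fp,E)$. By Matlis duality, $\omega_G=E$, and every equivariant $A_\fp$-module $W$ satisfies
\begin{equation}\label{matlis}
\Hom_{A_\fp}(W,A_\fp)^G=\Hom_{R_\fp}\bigl((W\otimes_A\omega)_G,E\bigr).
\end{equation}
Let $\xi$ generate the socle of $\omega_G$. By \eqref{matlis}, a map $A_\fp\to W$ has an equivariant retraction if and only if $\xi$ is nonzero in $(W\otimes_A\omega)_G$. The module
\[
N:=(B\otimes_A\omega)_G
\]
is finitely generated over $B_\fp^G$. We let $Z_\fp\subset\Spec B_\fp$ be the vanishing locus of the annihilator of $\xi\in N$ in $B^G_\fp$.

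\begin{lem}\label{generic}
Let $k$ be an algebraic closure of $\kappa$, and let $B_\fp\to k$ be a map of $A$-algebras whose kernel lies in $Z_\fp$. Then $Q\otimes_Bk$ is descendable in $\cE(A_\fp)_k$.
\end{lem}
\begin{proof}
The kernel lies over a maximal ideal $\fn$ of $B_\fp^G$ with $\xi\neq0$ in $N_\fn$. By Krull's intersection theorem, $\xi\notin\fn^nN$ for some $n$. Then $C=B_\fp/\fn^nB_\fp$ is finite over $A_\fp$, and split because $(C\otimes_A\omega)_G=N/\fn^nN$. The ring $C$ is local. Otherwise $G$ would exchange two local factors, so $1$ would be a transfer in $C$, and hence in $A_\fp$. Lemma \ref{point} gives the assertion for one map $C\to k$, and $\mathrm{Aut}(k/\kappa)$ permutes these maps transitively.
\end{proof}

The following lemma says that there are enough such points to cover a modification of $\Spec A/\fP$.

\begin{lem}\label{blowup}
There is a projective birational morphism $X'\to\Spec A/\fP$, with $X'$ integral, that has the following property. For every nonempty affine open $\Spec A''\subset X'$, there are a faithfully flat quasi-finite map $A''\to A_1$ and a map of $A$-algebras $B\to A_1$ that sends $\Spec(A_1)_\fp$ into $Z_\fp$.
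\end{lem}
\begin{proof}
Let $Z$ be the reduced closure of $Z_\fp$ in $\Spec B/\fP B$. By generic flatness and \cite[Th\'eor\`eme I.5.2.2]{RG}, there is a blow-up $X'$ of $\Spec A/\fP$ over which the strict transform $Z'$ of $Z$ is flat. It suffices to show that $Z'\to X'$ is surjective, since it then has quasi-finite flat multisections \cite[Corollaire 17.16.2]{EGA}.

Lift generators of $A''\subset\kappa$ to $A_\fp$ and adjoin their conjugates. This gives a finitely generated $G$-stable $A$-subalgebra $A'\subset A_\fp$ with $A'_{\mathrm{red}}=A''$. Put $R'=A'^G$ and $S'=(B\otimes_AA')^G$, and let $\fa\subset S'$ be the annihilator of $\xi\in N$. The closure of $Z_\fp$ in $\Spec(B\otimes_AA')$ maps onto $V(\fa)$, and $\Spec A''\to\Spec R'$ is bijective. So we have to show that $V(\fa)\to\Spec R'$ is surjective.

Suppose that it misses a prime $\fm$. Then $u-\mu\in\fa$ for some $u\in R'\setminus\fm$ and $\mu\in\fm S'$. Choose a finitely generated $G$-stable $A'$-submodule $\omega'\subset\omega$ with $\omega'_\fp=\omega$, and put $N'=(B\otimes_A\omega')_G$, so that $N'_\fp=N$. After multiplying $\xi$ by an element of $R\setminus\fp$, we may assume that it comes from $\xi'\in\omega'_G$ and that $(u-\mu)\xi'=0$ in $N'$. Then $u^n\xi'\in\fm^nN'$ for all $n$. Purity, applied to the modules $\omega'/\fm^n\omega'$, gives $u^n\xi'\in\fm^n\omega'_G$. By Krull's intersection theorem, $\xi'$ vanishes in $(\omega'_G)_\fm$. The elements of $R'\setminus\fm$ are units in $R_\fp$, so $\xi=0$. This is a contradiction.
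\end{proof}

Call a tower $\{M_m\}$ of $A$-modules \emph{negligible} if for every $m_0$ there are $m_1\geq m_0$ and $f\in R\setminus\fp$ such that $f$ kills the image of $M_{m_1}\to M_{m_0}$. Negligible towers are closed under subobjects, quotients and extensions.

\begin{lem}\label{negligible}
For every minimal prime $\fp$ of $R$ and every $q$, the tower $\{\pi_q\Theta_m(A)\}_m$ is negligible.
\end{lem}
\begin{proof}
If $\hH^0(A)_\fp=0$, then some $f\in R\setminus\fp$ acts as zero on $\one$, and hence on the whole tower. So assume $\hH^0(A)_\fp\neq0$. Let $\mathcal T\subset\rD(A)$ be the thick subcategory of those $M$ for which $\{\pi_q\Gamma(I^{\otimes m}\otimes_AM)\}_m$ is negligible for all $q$.

We first show that the rings $A_1$ of Lemma \ref{blowup} belong to $\mathcal T$. In $\cE(A)_{A_1}$, put $Q_1=Q\otimes_BA_1$ and $I_1=\fib(\one_{A_1}\to Q_1)$, and form tensor powers of these objects over $A_1$. For $Y\in\cE(A)$, consider the towers
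\begin{equation}\label{auxiliary}
\{\pi_q\Gamma(I_1^{\otimes m}\otimes Y)\}_m.
\end{equation}
They are pro-zero after localization at $\fp$. Indeed, $(A_1)_\fp$ is a finite $\kappa$-algebra, so it suffices to check this after base change to its residue fields, and then to their algebraic closures. There $I_1\to\one$ is tensor nilpotent by Lemma \ref{generic}.

Take $Y=Q^{\otimes b}$ with $b\geq0$. For $a\geq0$, the complex
\[
\Gamma(Q_1^{\otimes a}\otimes Q^{\otimes b})\simeq\Theta(B^{\otimes(a+b)})\otimes^{\mathbb L}_{B^{\otimes a}}A_1
\]
has finitely generated homotopy groups over the noetherian ring $A_1\otimes_AB^{\otimes b}$. Hence \eqref{auxiliary} is a tower of finitely generated modules over this ring, and so it is negligible. By thickness, \eqref{auxiliary} is negligible for $Y=I^{\otimes m_0}$ as well. The algebra map $Q\otimes_AA_1\to Q_1$ gives a factorization
\[
I^{\otimes(m+m_0)}\otimes_AA_1\to I_1^{\otimes m}\otimes I^{\otimes m_0}\to I^{\otimes m_0}\otimes_AA_1
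\]
of the transition map. Therefore $A_1\in\mathcal T$.

By faithful flatness, $A''\in\mathcal T$ for every affine open $\Spec A''\subset X'$, and hence $R\Gamma(X',\mathcal O)\in\mathcal T$. Every module killed by an element of $R\setminus\fp$ lies in $\mathcal T$. This applies to the cohomology of the cofiber of $A/\fP\to R\Gamma(X',\mathcal O)$, so $A/\fP\in\mathcal T$. It also applies to $A/\fP'$ for every prime $\fP'\neq\fP$. A prime filtration of $A$ now shows that $A\in\mathcal T$.
\end{proof}

\begin{prop}\label{noetherian}
The towers $\{\pi_q\Theta_m(A)\}_m$ are pro-zero. Hence $\THR$ satisfies descent along $A\to B$.
\end{prop}
\begin{proof}
By noetherian induction, we may assume the first claim for the base change of $B$ to the quotient of $A$ by any nonzero $G$-stable ideal, and that $A\neq0$. Fix $q$, $m_0$, and a minimal prime $\fp$ of $R$. By Lemma \ref{negligible}, some $f\in R\setminus\fp$ kills the image of $\pi_q\Theta_{m_1}(A)\to\pi_q\Theta_{m_0}(A)$ for some $m_1$.

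Apply Lemma \ref{continuity} to the finitely many rings $B^l$ that enter $\Theta_{m_1}(A)$. It shows that
\[
\pi_q(\Theta_{m_1}(A)/f)\to\pi_q(\Theta_{m_1}(A/f^nA)/f)
\]
is injective for some $n$. Since $f$ is not nilpotent, the induction hypothesis applies to $A/f^nA$. So there is $m_2\geq m_1$ for which $\pi_q(\Theta_{m_2}(A)/f)\to\pi_q(\Theta_{m_1}(A)/f)$ is zero. This implies that the image of $\pi_q\Theta_{m_2}(A)$ in $\pi_q\Theta_{m_1}(A)$ is contained in $f\cdot\pi_q\Theta_{m_1}(A)$. Its image in $\pi_q\Theta_{m_0}(A)$ is therefore zero.

It follows that $\lim_m\Theta_m(A)=0$, that is, $\Theta(B^\bullet)$ is a limit diagram. Lemma \ref{phi} and Proposition \ref{borel} finish the proof.
\end{proof}

\begin{thm}\label{main}
Let $f\colon A\to B$ be a faithfully flat homomorphism of finite presentation between commutative rings with involution.
\begin{enumerate}
\item If $\THR$ satisfies descent along the base change of $f$ to every finitely presented $A$-algebra with involution, then $f$ is pure.
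\item Suppose that $f$ is pure, and that $f$ is quasi-finite or $A$ is of $F$-finite type. Then $\THR$ satisfies descent along $f$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is Proposition \ref{necessary}, and part (2) combines Propositions \ref{quasifinite} and \ref{noetherian}.
\end{proof}

\subsection{A split cover without descent}

\begin{prop}\label{counter}
There is a split syntomic cover $A'\to B'$ of $\F_2$-algebras with involution along which $\THR$ does not satisfy descent.
\end{prop}
\begin{proof}
Let $A=\F_2[a,b,c,d]/(ac,ad,bc,bd)$ with the trivial involution. In $A[x,y,z]$, put
\[
g_1=a+xz,\quad g_2=b+yz,\quad g_3=cz,\quad g_4=dz.
\]
Let $B=A[x,y,z,e_1,\dots,e_4]/(e_l^2+g_le_l)_{1\leq l\leq 4}$, where the involution fixes $x,y,z$ and $\ol e_l=e_l+g_l$. This is a syntomic cover of $A$. It maps equivariantly to $A[x,y,z]/(g_1,\dots,g_4)$ by $e_l\mapsto0$. Grade the latter ring by giving $z$ degree $1$ and $x,y$ degree $-1$. Its degree zero part is $A[u,v]/(a+u,b+v,cu,cv,du,dv)=A$, where $u=xz$ and $v=yz$. Hence $A\to B$ is split.

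Let $M_1=A[1/a]\oplus A[1/b]\oplus A[1/ab]$ with the involution $(r,s,t)\mapsto(r,s,t+r+s)$, and define $M_2$ in the same way from $c,d$. The group $\hH^0(M_1)$ is the total cohomology of the \v Cech complex of the punctured plane, so it contains $\F_2[a,b]$ as a direct summand. Similarly $\hH^0(M_2)$ contains $\F_2[c,d]$. Thus $\hH^0(M_1)\otimes_A\hH^0(M_2)\neq0$.

Let $C$ be a $B$-algebra with involution. The $g_l=e_l+\ol e_l$ are transfers, so they kill the Tate cohomology of equivariant $C$-modules. Therefore $z$ acts invertibly on $\hH^*(C[1/a])$, $\hH^*(C[1/b])$ and $\hH^*(C[1/ab])$, and hence on $\hH^*(M_1\otimes_AC)$. In the same way it acts nilpotently on $\hH^*(M_2\otimes_AC)$. It follows that the spectrum
\[
U(C):=T(M_1\otimes_AC)\wedge_{\EM C}T(M_2\otimes_AC)
\]
vanishes. In particular $U(B^n)=0$ for all $n\geq0$.

Let $A'=A\oplus M_1\oplus M_2$ be the trivial square-zero extension, and put $B'=A'\otimes_AB$. By Lemma \ref{phi}, there is a natural map $U(C)\to\Phi\THR(A'\otimes_AC)$ for $A$-algebras $C$ with involution. The map $\nu$ of $A'$ factors through the projection to $A$, so
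\[
\pi_0\Phi\THR(A')=\hH^0(A')\otimes_A\hH^0(A').
\]
This contains $\pi_0U(A)=\hH^0(M_1)\otimes_A\hH^0(M_2)$ as a nonzero direct summand, whose map to $\pi_0\Tot\Phi\THR(B'^\bullet)$ factors through $\pi_0\Tot U(B^\bullet)=0$. So $\Phi\THR$ does not satisfy descent, and neither does $\THR$ by Proposition \ref{borel}.
\end{proof}

\section{Isovariant flat descent}\label{sec4}

In this section $R$ and $S$ carry the trivial involution. An \emph{isovariant} cover is a homomorphism $A\to A\otimes_RS$, where $R\to S$ is faithfully flat and $A$ is an $R$-algebra with involution. It is pure, since $(M\otimes_RS)_G=M_G\otimes_RS$.

\subsection{The fppf and fpqc topologies}

\begin{cor}\label{fppf}
If $R\to S$ is faithfully flat and of finite presentation, then $\THR$ satisfies descent along $A\to A\otimes_RS$ for every $R$-algebra $A$ with involution.
\end{cor}
\begin{proof}
By \cite[Corollaire 17.16.2]{EGA}, $R\to S$ is refined by a quasi-finite fppf cover. Apply Proposition \ref{quasifinite} and (L3).
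\end{proof}

The retraction $\THR(R)\to\EM R$ gives a decomposition $\pi_0^G\THR(R)=R\oplus J$. Since $\pi_0\THH(R)=R$, the transfers form the subgroup $2R\subset R$. The quotient by the transfers is $\pi_0\Phi\THR(R)=R/2\otimes_{\varphi,R/2,\varphi}R/2$. Hence $J$ maps isomorphically and multiplicatively onto $J_R$, and we identify the two. The ideal $J_R$ is generated by the square-zero elements $r\otimes1-1\otimes r$, where $r$ runs over generators of $R/2$ as an algebra over its subring of squares. So $J_R$ is nilpotent if $\varphi$ is finite, and it is zero if $\varphi$ is surjective.

\begin{lem}\label{injective}
Let $R\to S^\bullet$ be an augmented cosimplicial ring such that $\THR(S^\bullet[x])$ is a limit diagram. Then $\pi_0^G\THR(R)\to\pi_0\Tot_s\THR(S^\bullet)^G$ is injective for some $s$.
\end{lem}
\begin{proof}
We have $\THR(S^n[x])\simeq\THR(S^n)\wedge\THR(\Sphere[\N])$ by \cite[Propositions 2.1.5, 4.2.14]{HP}, and $\Sphere[\N]$ is a retract of $\THR(\Sphere[\N])$. So $\bigoplus_\N\THR(S^\bullet)^G$ is a limit diagram. Let $C_s$ be $\pi_0$ of the fiber of $\THR(R)^G\to\Tot_s\THR(S^\bullet)^G$. The Milnor sequences show that both $\lim$ and $\lim^1$ of $\{\bigoplus_\N C_s\}_s$ vanish. By Emmanouil's theorem \cite{Emm}, the vanishing of this $\lim^1$ means that $\{C_s\}$ satisfies the Mittag-Leffler condition. As $\lim C_s=0$, the tower $\{C_s\}$ is pro-zero, which gives the claim.
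\end{proof}

\begin{thm}\label{fpqc}
Let $R$ be a ring with trivial involution. Then $\THR$ satisfies descent along $A\to A\otimes_RS$ for all faithfully flat $R$-algebras $S$ with trivial involution and all $R$-algebras $A$ with involution if and only if $J_R$ is nilpotent.
\end{thm}
\begin{proof}
Suppose that $J_R$ is nilpotent. By Lazard's theorem, $\EM(A\otimes_RS^n)\simeq\EM A\wedge_{\EM R}\EM S^n$. Hence $\THR(S^\bullet)$ is the \v Cech nerve of $\THR(R)\to\THR(S)$, and
\[
\THR(A\otimes_RS^\bullet)\simeq\THR(A)\wedge_{\THR(R)}\THR(S^\bullet).
\]
We show that $X^\bullet=M\wedge_{\THR(R)}\THR(S^\bullet)$ is a limit diagram for every connective $\THR(R)$-module $M$. By (L2), we may assume that $M$ is a module over the Green functor $\underline\pi_0\THR(R)$. The kernel of $\underline\pi_0\THR(R)\to\underline R$ has value $J_R$ at $G/G$ and $0$ at $G/e$, so it is nilpotent. Filtering by its powers, we may assume that $M$ is an $\EM R$-module. Then
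\[
X^n=M\wedge_{\EM R}W^{\wedge_{\EM R}(n+1)},\qquad W=\THR(S)\wedge_{\THR(R)}\EM R.
\]
There is an algebra map $W\to\EM S$, so $X^\bullet\wedge_{\EM R}\EM S$ is split. Its equivariant homotopy groups are obtained from those of $X^\bullet$ by applying $-\otimes_RS$. Faithful flatness and (L1) give the claim.

For the converse, adjoin square roots repeatedly to obtain a faithfully flat $R$-algebra $S$ such that the Frobenius of $S/2$ is surjective. Then $J_{S^n}=0$ for all $n\geq0$, so $J_R$ kills $\pi_*^G\THR(S^n)$. The $\THR(R)^G$-module $\Tot_s\THR(S^\bullet)^G$ has a filtration with $s+1$ graded pieces, each a shift of a retract of some $\THR(S^n)^G$. So $J_R^{s+1}$ kills its homotopy groups. Descent for $A=R[x]$ and Lemma \ref{injective} now imply $J_R^{s+1}=0$ for some $s$.
\end{proof}

\subsection{Two examples}

Let $k=\F_2(x_1,x_2,\dots)$ and $\delta_n=x_n\otimes1-1\otimes x_n$. The ring $\pi_0^G\THR(k)=k\otimes_{\varphi,k,\varphi}k$ has the squarefree monomials in the $\delta_n$ as a basis over $k$. In particular, $J_k$ is not nilpotent.

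\begin{exm}\label{field}
Descent fails already along $k\to S$, where $S$ is the perfection of $k$. Indeed, each $\delta_l$ kills $\pi_*^G\THR(S^n)$ for $n\geq0$. Hence the tower
\[
\cdots\xrightarrow{\delta_3}X\xrightarrow{\delta_2}X\xrightarrow{\delta_1}X
\]
has limit zero for $X=\THR(S^n)^G$, and therefore for $X=\Tot\THR(S^\bullet)^G$. If the same held for $X=\THR(k)^G$, the vanishing of $\lim^1\pi_0$ would provide elements $y_n\in\pi_0^G\THR(k)$ with $y_n=1+\delta_{n+1}y_{n+1}$ for all $n\geq0$. Every monomial $\delta_1\cdots\delta_n$ would then have coefficient $1$ in $y_0$, which is impossible. All spectra here are $2$-complete, so descent also fails for $\THR(-;\Z_2)$.
\end{exm}

\begin{exm}\label{hyper}
The fppf sheaf $\THR$ on rings with trivial involution does not satisfy hyperdescent in the sense of \cite{DHI}. Construct a split hypercover $\Spec S^\bullet$ of $\Spec k$ inductively, taking as nondegenerate part in degree $n$ the scheme $Y_n=M_n\times_k\Spec k(\sqrt{x_{n+1}})$, where $M_n$ is the matching object. Since $\THR$ takes finite disjoint unions to products, the $n$th layer of the tower $\Tot_s\THR(S^\bullet)^G$ is $\Sigma^{-n}\THR(Y_n)^G$. The element $\delta_{n+1}$ vanishes in $\pi_0^G\THR(k(\sqrt{x_{n+1}}))$. Hence the nonzero element $\delta_1\cdots\delta_{s+1}$ maps to zero in $\pi_0\Tot_s\THR(S^\bullet)^G$, for every $s$. By Lemma \ref{injective}, descent fails for the hypercover $S^\bullet[x]$ of $k[x]$.
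\end{exm}

\appendix
\section{Formal properties of descent}\label{app}

\subsection{Descendable algebras}

A commutative algebra $Q$ in a presentably symmetric monoidal stable $\infty$-category is \emph{descendable} if the thick tensor ideal that it generates contains $\one$. A map of algebras $Q\to Q'$ is descendable if $Q'$ is descendable in $Q$-modules. Put $I=\fib(\one\to Q)$. We use the following facts from \cite[\S3]{Mat} and \cite[Proposition 2.14]{MNN}.
\begin{enumerate}
\item[(D1)] The fiber of $\one\to\Tot_{m-1}Q^{\otimes(\bullet+1)}$ is $I^{\otimes m}$, compatibly in $m$. The algebra $Q$ is descendable if and only if $I^{\otimes m}\to\one$ is null for some $m$. In that case every exact functor takes the \v Cech nerve of $Q$ to a limit diagram.
\item[(D2)] Descendability is preserved by exact symmetric monoidal functors and by composition. If $Q\to Q'$ is an algebra map and $Q'$ is descendable, then so is $Q$.
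\item[(D3)] Let $K$ be a connective $\mathbb E_\infty$-ring with finitely many nonzero homotopy groups, and let $\fn\subset\pi_0K$ be a nilpotent ideal. Then $K\to\pi_0K/\fn$ is descendable.
\end{enumerate}

\subsection{Limit diagrams}

\begin{enumerate}
\item[(L1)] An augmented cosimplicial spectrum $X^\bullet$ is a limit diagram if all the augmented complexes $\pi_qX^\bullet$ are exact. In this case the Bousfield--Kan spectral sequence is concentrated on one line and converges completely.
\item[(L2)] Limit diagrams are closed under limits, extensions and retracts. If $E$ is a connective ring and $M$, $X^n$ are connective $E$-modules, then $M\wedge_EX^n\simeq\lim_m\tau_{\leq m}M\wedge_EX^n$. So $M\wedge_EX^\bullet$ is a limit diagram if all $\pi_mM\wedge_EX^\bullet$ are. This applies to Borel and to genuine $G$-spectra, and after any exact functor that preserves connectivity.
\item[(L3)] For a given functor, the homomorphisms of universal descent are closed under composition. If a composite $A\to B\to C$ is of universal descent, then so is $A\to B$. See \cite[Lemma 3.1.2]{LZ}.
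\end{enumerate}

\end{document}
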